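\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Multiple flag varieties of finite type via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Magyar, Weyman and Zelevinsky
that lists the products of flag varieties on which $GL_n$ has finitely
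many orbits, and we recover their parametrization of the orbits.
Kac's theorem, on which the original proof rests, is replaced by the
construction of a single projection.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Any two flags in a finite-dimensional vector space $V$ become coordinate
flags in a suitable basis. This is the Bruhat decomposition for
$G=GL(V)$, and it shows that $G$ has finitely many orbits on a product of
two flag varieties. With more flags, continuous invariants may appear,
the simplest being the cross-ratio of four lines in a plane. It is
therefore natural to ask which products $G/P_1\times\cdots\times G/P_k$
still have finitely many $G$-orbits.

Magyar, Weyman and Zelevinsky \cite{mwz} answered this question in two
steps. They first showed that finiteness is equivalent to a positivity
condition on a quadratic form, and then solved the resulting
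inequalities. The difficulty lies in proving that positivity implies
finiteness. For this they invoke the theorem of V.~Kac \cite{kac} on
indecomposable representations of an arbitrary quiver, whose proof
involves infinite root systems, reflection functors and counting over
finite fields. Drozd and Kubichka \cite{dk} later extended the criterion
to representations of posets. Their proof avoids Kac's theorem; it uses
the differentiation algorithm of Nazarova and Roiter and a case analysis
of the derived posets. Kac's theorem remains the key tool in recent work
on related problems, such as that of Fresse and Nishiyama \cite{fn}.

In this paper we prove the classification directly, over an algebraically
closed field of any characteristic. The main point is
Proposition~\ref{pr:schur}: under the positivity condition, an
indecomposable tuple of flags has only scalar endomorphisms. The proof
takes one projection for each flag and corrects these to a single
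projection respecting all the flags. Beyond linear algebra, the paper
uses only the Krull--Schmidt theorem and the basic facts about dimensions
of orbits. The results are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}. They include the parametrization of the orbits;
we do not revisit the normal forms or the closure order, which are also
studied in \cite{mwz}.

Although no quivers are needed, the main idea comes from quiver theory.
Our use of an endomorphism of minimal rank is borrowed from a lemma of
C.~M.~Ringel \cite{ringel}, in the form in which W.~Crawley-Boevey
\cite[\S2]{cb} uses it to prove Gabriel's theorem.
Remark~\ref{re:ringel} explains what has to be added for flags. The
necessity of the positivity condition, and most of the numerical
estimates, follow \cite{mwz}; we include their proofs in full.

\section{Main results}
\label{sec:main}

All five theorems of this section are due to Magyar, Weyman and
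Zelevinsky \cite[Theorems 2.1--2.4 and 2.6]{mwz}.

\subsection{Classification theorem}

Fix an algebraically closed ground field. A \emph{composition} of $n$ is
a sequence $\ba=(a_1,\ldots,a_p)$ of nonnegative integers, its
\emph{parts}, adding up to $n$. It is \emph{non-trivial} if at least two
parts are non-zero, and $\min(\ba)$ is its smallest non-zero part. We
write $(a^p)$ for $p$ parts equal to $a$. A \emph{flag of type $\ba$} in
an $n$-dimensional space $V$ is a chain of subspaces
$0=V_0\subset V_1\subset\cdots\subset V_p=V$ with $\dim V_i/V_{i-1}=a_i$.
These flags form an irreducible variety $\Fl_{\ba}$ of dimension
$\sum_{i<j}a_ia_j$. For a tuple $\bd=(\ba_1,\ldots,\ba_k)$ of
compositions of $n\geq1$, put
\[
\Fl_{\bd}=\Fl_{\ba_1}\times\cdots\times\Fl_{\ba_k}.
\]
We say that $\bd$ is of \emph{finite type} if $\Fl_{\bd}$ consists of
finitely many $GL(V)$-orbits.

\begin{theorem}
\label{th:three}
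A tuple of finite type contains at most three non-trivial compositions.
\end{theorem}

A trivial composition contributes a one-point factor to $\Fl_{\bd}$, so
it remains to consider triples.

\begin{theorem}
\label{th:list}
Let $\ba,\bb,\bc$ be compositions of $n$ with $p\leq q\leq r$ non-zero
parts, respectively. Then $(\ba,\bb,\bc)$ is of finite type exactly when
it satisfies the conditions in some row of the following table.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{\rm type} & (p,q,r) & \text{\rm further condition}\\[.2em]
\hline\\[-.9em]
A_{q,r}       & (1,q,r) & \\[.2em]
D_{r+2}       & (2,2,r) & \\[.2em]
E_6,E_7,E_8   & (2,3,r) & r=3,4,5\\[.2em]
E^{(a)}_{r+3} & (2,3,r) & \min(\ba)=2\\[.2em]
E^{(b)}_{r+3} & (2,3,r) & \min(\bb)=1\\[.2em]
S_{q,r}       & (2,q,r) & \min(\ba)=1
\end{array}
\]
\end{theorem}

\subsection{Classification of orbits}

Fix lengths $p_1,\ldots,p_k$. Let $\Lambda$ be the additive semigroup of
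tuples $\bd=(\ba_1,\ldots,\ba_k)$ of compositions of a common number
$n\geq 0$, where $\ba_s$ has $p_s$ parts, zeros included. Write
$\|\ba\|^2=\sum_i a_i^2$. Since $\dim\Fl_{\ba}=(n^2-\|\ba\|^2)/2$, the
\emph{Tits form} $Q(\bd)=n^2-\dim\Fl_{\bd}$ satisfies
\begin{equation}
\label{eq:Q}
2Q(\bd)=\|\ba_1\|^2+\cdots+\|\ba_k\|^2-(k-2)n^2 .
\end{equation}
Let $\Pi\subset\Lambda$ consist of the tuples of finite type with $Q=1$.

\begin{theorem}
\label{th:orbits}
If $\bd\in\Lambda$ is of finite type, then the orbits in $\Fl_{\bd}$
correspond bijectively to the expressions
$\bd=\sum_{\be\in\Pi}m_{\be}\be$ with nonnegative integers $m_{\be}$.
\end{theorem}

\begin{theorem}
\label{th:Pi}
Let $k=3$. Up to zero parts, the order of the parts and the order of the
three compositions, the elements of $\Pi$ are the triples in $\Lambda$ of
the following forms:
\begin{gather*}
((1),(1),(1)),\qquad ((3,3),(2^3),(2,1,1,1,1)),\qquad
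((4,2),(2^3),(1^6)),\\
((m,m),(m,m-1,1),(1^{2m}))\quad (m\geq2),\\
((m+1,m),(m,m,1),(1^{2m+1}))\quad (m\geq2),\\
((n-1,1),(1^n),(1^n))\quad (n\geq2).
\end{gather*}
\end{theorem}

The bijection of Theorem~\ref{th:orbits} comes from direct sums in an
additive category $\FF$. An object of $\FF$ is a finite-dimensional space
$V$ with $k$ flags $V^1_\bullet,\ldots,V^k_\bullet$ of lengths
$p_1,\ldots,p_k$; the types of the flags form its \emph{dimension vector}
in $\Lambda$. Call a linear map $f:V\to W$ between objects
\emph{$s$-compatible} if $f(V^s_i)\subset W^s_i$ for all $i$. A
\emph{morphism} is a linear map that is $s$-compatible for every $s$.
Thus the orbits in $\Fl_{\bd}$ are the isomorphism classes of objects
with dimension vector $\bd$. We reserve the word \emph{endomorphism} and
the notation $\End(V)$ for morphisms $V\to V$, and we call $V$ a
\emph{Schur object} if $\dim\End(V)=1$. A Schur object is indecomposable.

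\begin{theorem}
\label{th:indec}
Let $\bd\in\Lambda$ be of finite type. An indecomposable object with
dimension vector $\bd$ exists if and only if $\bd\in\Pi$. In that case it
is a Schur object, and it is unique up to isomorphism.
\end{theorem}

We denote this object by $I_{\bd}$. The orbit attached to the numbers
$m_{\be}$ in Theorem~\ref{th:orbits} is that of
$\bigoplus_{\be}I_{\be}^{\oplus m_{\be}}$.

\section{Proofs of Theorems \ref{th:three}--\ref{th:indec}}
\label{sec:proofs}

We first recall the standard facts to be used. An idempotent endomorphism
splits an object into the direct sum of its image and its kernel. Hence
an endomorphism $\theta$ of an indecomposable object is nilpotent or
invertible (Fitting's lemma), because the projection onto the generalized
kernel of $\theta$ is a polynomial in $\theta$. Every object is a direct
sum of indecomposables, and these are unique up to order and isomorphism
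(the Krull--Schmidt theorem; see \cite{atiyah}).

The stabilizer of an object $V$, viewed as a point of $\Fl_{\bd}$, is the
open set of invertible elements in $\End(V)$. So its orbit $\Omega_V$
satisfies
\begin{equation}
\label{eq:codim}
\codim\Omega_V=\dim\End(V)-Q(\bd).
\end{equation}
Since orbits are locally closed and $\Fl_{\bd}$ is irreducible, there is
at most one orbit of codimension $0$. If $\bd$ is of finite type, there
is exactly one.

\subsection{Proof of Theorems \ref{th:orbits} and \ref{th:indec}}

A \emph{summand} of $\bd\in\Lambda$ is a non-zero $\be\in\Lambda$ each of
whose parts is at most the corresponding part of $\bd$. Call a non-zero
$\bd$ \emph{positive} if $Q(\be)\geq1$ for all its summands $\be$,
including $\bd$ itself. Summands of a positive tuple are positive.

\begin{lemma}
\label{lm:necessary}
If $\bd$ is of finite type, then so are its summands, and $\bd$ is
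positive.
\end{lemma}

\begin{proof}
Let $\be$ be a summand, and fix an object $W$ with dimension vector
$\bd-\be$. By the Krull--Schmidt theorem, $U\mapsto U\oplus W$ is
injective on isomorphism classes, so $\be$ is of finite type. Taking $U$
in the orbit of codimension $0$ in $\Fl_{\be}$, we get
$Q(\be)=\dim\End(U)\geq1$ from \eqref{eq:codim}.
\end{proof}

The following proposition takes the place of Kac's theorem.

\begin{proposition}
\label{pr:schur}
An indecomposable object with a positive dimension vector is a Schur
object.
\end{proposition}

We need two observations. Any subspace $K$ of an object $V$ will be
regarded as an object, with the induced flags $K\cap V^s_\bullet$.

\begin{lemma}
\label{lm:subspace}
Let $K$ be a non-zero subspace of an object $V$. Then the dimension
vector of $K$ is a summand of that of $V$, and for each $s$ there is an
$s$-compatible map $\rho_s:V\to K$ which is the identity on $K$.
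\end{lemma}

\begin{proof}
Fix $s$. The space $(K\cap V^s_i)/(K\cap V^s_{i-1})$ embeds in
$V^s_i/V^s_{i-1}$, which proves the first claim. For each $i$, extend a
basis of the former space to a basis of the latter, and lift it to
$V^s_i$, choosing the lifts of the former vectors in $K\cap V^s_i$. We
obtain a basis of $V$ in which $K$ and all the $V^s_i$ are coordinate
subspaces. Let $\rho_s$ be the coordinate projection onto $K$.
\end{proof}

\begin{lemma}
\label{lm:correction}
Let $U$ be a Schur object whose dimension vector $\be$ has $Q(\be)\geq1$.
For any linear maps $f_1,\ldots,f_k:U\to U$ there is a linear map
$f:U\to U$ such that $f-f_s$ is $s$-compatible for each $s$.
\end{lemma}

\begin{proof}
Let $L$ be the space of all linear maps $U\to U$, and $L_s$ the subspace
of $s$-compatible ones. It consists of block triangular matrices, and its
codimension is the dimension of the $s$-th factor of $\Fl_{\be}$. The
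diagonal map
\[
L\longrightarrow L/L_1\oplus\cdots\oplus L/L_k
\]
has kernel $\End(U)$, so its rank is $\dim L-1$. Its target has dimension
$\dim L-Q(\be)\leq\dim L-1$. Hence it is surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:schur}]
We use induction on the dimension. Suppose that $V$ is indecomposable,
has a positive dimension vector, and has a non-scalar endomorphism.
Subtracting an eigenvalue gives a non-zero singular endomorphism. So a
non-zero $\theta\in\End(V)$ of minimal rank is singular, hence nilpotent.
Then $\theta^2$ has smaller rank than $\theta$, so $\theta^2=0$. Thus
$\theta$ maps $V$ into the proper subspace $K=\Ker\theta$.

Decompose $K$ into indecomposables. For one of them, say $U$ with
projection $\pi:K\to U$, the morphism $\varphi=\pi\theta:V\to U$ is
non-zero. It is an endomorphism of $V$ vanishing on $K$, so the
minimality of the rank of $\theta$ gives
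\[
\Ker\varphi=K .
\]
By Lemma~\ref{lm:subspace}, the dimension vector of $U$ is positive. By
induction $U$ is a Schur object, so Lemma~\ref{lm:correction} applies to
it.

Take $\rho_s:V\to K$ as in Lemma~\ref{lm:subspace}. The map
$\sigma_s=\pi\rho_s:V\to U$ is $s$-compatible and agrees with $\pi$ on
$K$. Since $\sigma_s-\sigma_1$ vanishes on $K=\Ker\varphi$, we have
$\sigma_s-\sigma_1=f_s\varphi$ for some linear map $f_s:U\to U$. Choose
$f$ as in Lemma~\ref{lm:correction}, and put $\sigma=\sigma_1+f\varphi$.
For every $s$,
\[
\sigma=\sigma_s+(f-f_s)\varphi ,
\]
and the right-hand side is $s$-compatible. So $\sigma:V\to U$ is a
morphism. It agrees with $\pi$ on $K$, and is therefore the identity on
$U$. Hence $V=U\oplus\Ker\sigma$ in $\FF$ with $0\neq U\neq V$, a
contradiction.
\end{proof}

\begin{corollary}
\label{cor:unique}
If $\bd$ is positive, then up to isomorphism there is at most one
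indecomposable object with dimension vector $\bd$. If there is one, then
$Q(\bd)=1$.
\end{corollary}

\begin{proof}
For such an object $V$, Proposition~\ref{pr:schur} and \eqref{eq:codim}
give $\codim\Omega_V=1-Q(\bd)\leq0$. So $Q(\bd)=1$, and $\Omega_V$ is the
unique orbit of codimension $0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:orbits} and \ref{th:indec}]
If $\bd\in\Pi$, then by \eqref{eq:codim} the orbit of codimension $0$
consists of Schur objects. The rest of Theorem~\ref{th:indec} follows
from Lemma~\ref{lm:necessary} and Corollary~\ref{cor:unique}. If the
dimension vector of an object is of finite type, then so are those of its
indecomposable direct summands, by Lemma~\ref{lm:necessary}. These are
therefore among the $I_{\be}$ with $\be\in\Pi$, and the Krull--Schmidt
theorem gives Theorem~\ref{th:orbits}.
\end{proof}

\begin{remark}
\label{re:ringel}
Ringel's lemma says that an indecomposable quiver representation with a
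non-scalar endomorphism contains a Schur subrepresentation with
self-extensions, and hence with $Q\leq0$. Our choice of $\theta$ and $U$
is taken from its proof, and our construction of $\sigma$ makes explicit
an argument with $\operatorname{Ext}^1$ used there. The lemma as stated
does not give Proposition~\ref{pr:schur}, because the dimension vector of
a subrepresentation need not be a summand in the present sense. For
example, $\bd=((3,1),(1^4),(1^4))$ is positive, yet $I_{\bd}$ has
subrepresentations with dimension vector $((2,2),(1^4),(1^4))$, where
$Q=0$; see \cite[Remark~3.4]{mwz}. The additional observation is that the
argument only ever passes to kernels and direct summands. These carry the
induced flags, so positivity is inherited by Lemma~\ref{lm:subspace}.
\end{remark}

\subsection{Proof of Theorems \ref{th:three}, \ref{th:list},
and \ref{th:Pi}}

We now have the criterion of \cite[Proposition~3.3]{mwz}.

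\begin{proposition}
\label{pr:criterion}
A tuple is of finite type if and only if it is positive.
\end{proposition}

\begin{proof}
One direction is Lemma~\ref{lm:necessary}. Conversely, let $\bd$ be
positive. By Corollary~\ref{cor:unique}, an object with dimension vector
$\bd$ is determined up to isomorphism by the dimension vectors of the
terms in its decomposition into indecomposables. There are only finitely
many ways to write $\bd$ as a sum of non-zero elements of $\Lambda$.
\end{proof}

It remains to find the positive tuples. Neither $Q$ nor positivity is
affected by inserting or deleting zero parts or trivial compositions, or
by reordering parts or compositions. We use these operations freely.

\begin{proof}[Proof of Theorem~\ref{th:three}]
A tuple of $k$ non-trivial compositions has the summand
$((1,1),\ldots,(1,1))$, on which $Q=4-k$. So positivity forces $k\leq3$.
\end{proof}

For a composition $\bc$ of $n$, put
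$\gamma(\bc)=\|\bc\|^2-n=\sum_i c_i(c_i-1)$. This is a nonnegative
integer, and it vanishes exactly when the non-zero parts of $\bc$ form
$(1^n)$. Cases (2)--(4) of the next lemma are the estimates of
\cite[\S3.2]{mwz}, written as identities. Case (1) replaces the appeal
made there to the Cartan--Killing classification.

\begin{lemma}
\label{lm:values}
Let $\be=(\ba,\bb,\bc)$ be a triple of compositions of $n\geq1$, with
zero parts allowed. Then $Q(\be)\geq1$ in each of the following cases.
\begin{enumerate}
\item The compositions have at most $p,q,r$ non-zero parts, where
$\frac1p+\frac1q+\frac1r>1$. In this case
\[
2Q(\be)\geq\bigl(\tfrac1p+\tfrac1q+\tfrac1r-1\bigr)n^2 .
\]
\item $\ba=(n-1,1)$. In this case
\[
2Q(\be)=2+\gamma(\bb)+\gamma(\bc).
\]
\item $\ba=(n-2,2)$ and $\bb=(b_1,b_2,b_3)$. In this case
\[
2Q(\be)=2+\textstyle\sum_{i=1}^3(b_i-1)(b_i-2)+\gamma(\bc).
\]
\item $\ba=(a_1,a_2)$ and $\bb=(b_1,b_2,1)$. In this case
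\[
2Q(\be)=\tfrac32+\tfrac12(a_1-a_2)^2+\tfrac12(b_1-b_2)^2+\gamma(\bc).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, $2Q(\be)=\|\ba\|^2+\|\bb\|^2+\|\bc\|^2-n^2$. In (1),
apply the Cauchy--Schwarz inequality $\|\ba\|^2\geq n^2/p$, and likewise
for $\bb$ and $\bc$. In the other cases, substitute
$\|\bc\|^2=n+\gamma(\bc)$ together with, respectively,
\begin{align*}
\|\ba\|^2&=n^2-2n+2, &
\|\bb\|^2&=n+\gamma(\bb);\\
\|\ba\|^2&=n^2-4n+8, &
\|\bb\|^2&=3n-6+\textstyle\sum_i(b_i-1)(b_i-2);\\
\|\ba\|^2&=\tfrac12n^2+\tfrac12(a_1-a_2)^2, &
\|\bb\|^2&=\tfrac12(n-1)^2+\tfrac12(b_1-b_2)^2+1 .
\end{align*}
A product of two consecutive integers is nonnegative, so in every case
the integer $Q(\be)$ is greater than $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:list}]
Suppose that $\bd=(\ba,\bb,\bc)$ is in the table. We claim that
Lemma~\ref{lm:values} covers every summand $\be$ of $\bd$. For the first
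three rows, case (1) applies. Each of the other rows singles out a part
of $\bd$ equal to $1$ or $2$; let $x$ be the corresponding part of $\be$.
\begin{itemize}
\item In type $S$, use (2) if $x=1$, and (1) with $(1,q,r)$ if $x=0$.
\item In type $E^{(a)}$, use (3) if $x=2$, and argue as in type $S$ if
$x\leq1$.
\item In type $E^{(b)}$, use (4) if $x=1$, and (1) with $(2,2,r)$ if
$x=0$.
\end{itemize}
So $\bd$ is positive, hence of finite type.

Suppose that $\bd$ is not in the table. Then one of the following three
conditions holds, and $\bd$ has the summand shown beside it:
\[
\begin{array}{l@{\qquad}l}
p\geq3 & ((1^3),(1^3),(1^3)),\\[.2em]
p=2,\ q\geq4,\ \min(\ba)\geq2 & ((2^2),(1^4),(1^4)),\\[.2em]
p=2,\ q=3,\ r\geq6,\ \min(\ba)\geq3,\ \min(\bb)\geq2
  & ((3^2),(2^3),(1^6)).
\end{array}
\]
The values of $2Q$ on these summands are $3+3+3-9$, \ $8+4+4-16$ and
$18+12+6-36$. All are zero, so $\bd$ is not of finite type.
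\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Pi}]
We solve $Q(\bd)=1$ in each row of the table, for a triple
$\bd=(\ba,\bb,\bc)$ without zero parts.

In type $A$ we have $2Q=\|\bb\|^2+\|\bc\|^2\geq2n$, so the only solution
is $((1),(1),(1))$. In type $D$ we have $2Q\geq\|\bc\|^2\geq n$, so the
only solution is $((1,1),(1,1),(1,1))$.

In types $S$, $E^{(a)}$ and $E^{(b)}$, the identities of
Lemma~\ref{lm:values} show that $Q=1$ exactly when $\bc=(1^n)$ and,
respectively,
\[
\bb=(1^n),\qquad b_1,b_2,b_3\in\{1,2\},\qquad
(a_1-a_2)^2+(b_1-b_2)^2=1 .
\]
The first condition gives the last family in the theorem. The third gives
the two families indexed by $m$, and the member $n=3$ of the last family.
The second, together with $\min(\ba)=2$, forces $4\leq n\leq6$; it gives
the two triples with $m=2$ and the triple $((4,2),(2^3),(1^6))$.

There remain the types $E_6,E_7,E_8$ with $\min(\ba)\geq3$, so that
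$n\geq6$. Case (1) of Lemma~\ref{lm:values} with $(2,3,5)$ gives
$2Q\geq n^2/30$, so $Q=1$ requires $n\leq7$. Pad $\bc$ with zeros to five
parts. Among compositions of given sum and length, the sum of squares is
smallest exactly when the parts differ by at most $1$. For $n=7$ this
gives $2Q\geq25+17+11-49=4$. For $n=6$ it gives $2Q\geq18+12+8-36=2$,
with equality exactly for $((3,3),(2^3),(2,1,1,1,1))$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{atiyah}
M.~Atiyah, On the Krull--Schmidt theorem with application to sheaves,
\textsl{Bull. Soc. Math. France} \textbf{84} (1956), 307--317.

\bibitem{cb}
W.~Crawley-Boevey, \textsl{Lectures on representations of quivers},
lecture notes, Oxford, 1992.

\bibitem{dk}
Yu.~A.~Drozd and E.~A.~Kubichka, Dimensions of finite type for
representations of partially ordered sets, arXiv:math/0404242 (2004).

\bibitem{fn}
L.~Fresse and K.~Nishiyama, Double flag varieties of Levi type with a
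finite number of orbits, arXiv:2609.21092 (2026).

\bibitem{kac}
V.~Kac, Infinite root systems, representations of graphs and invariant
theory, \textsl{Invent. Math.} \textbf{56} (1980), 57--92.

\bibitem{mwz}
P.~Magyar, J.~Weyman and A.~Zelevinsky, Multiple flag varieties of finite
type, \textsl{Adv. Math.} \textbf{141} (1999), 97--118;
arXiv:math/9805067.

\bibitem{ringel}
C.~M.~Ringel, Bricks in hereditary length categories,
\textsl{Resultate Math.} \textbf{6} (1983), 64--70.

\end{thebibliography}

\end{document}
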